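\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{{-}}
\newcommand{\w}{\omega}
\newcommand{\W}{\bar\omega}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\title{Disjoint octads and residue codes of\\ extremal Type~II $\Z_4$-codes of length $24$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we simplify the proof of the Harada--Lam--Munemasa classification of residue codes of extremal Type~II $\Z_4$-codes of length $24$. Every machine computation with $\Z_4$-codes is replaced by an argument that can be checked by hand. This proves two of the three implications in their theorem. The third, which concerns binary codes only, is not reproved and still rests on their enumeration.
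\end{abstract}

\section{Introduction}

In this paper, we return to the question of which binary codes are residue codes of extremal Type~II $\Z_4$-codes of length $24$. Harada, Lam and Munemasa~\cite{HLM} answered it in terms of $19$ codes which occur, ten codes which do not, and an operation called weight $4$ augmentation (Theorem~\ref{main}). Their proof consists of two computations. The first lists $179$ binary codes and the augmentations between them. The second decides which of these codes have extremal lifts. It applies an algorithm of Rains~\cite{R} to spaces of up to $2^{26}$ lifts, using 10GB of memory, and relies on a random search in dimensions $11$ and $12$. Munemasa and Betty~\cite{MB} later classified the extremal $\Z_4$-codes themselves, also by computer.

We remove the second computation. A lift defines a symmetric pairing $\theta$ on disjoint codewords, and in an extremal lift every word of weight $8$ pairs non-trivially with some codeword. This excludes the ten codes; for seven of them, at most five codewords give the contradiction. For existence, we prescribe a few values of $\theta$ and average the number of roots over the others. The average is below $48$, so the Leech lattice occurs (Lemma~\ref{average}). The codes not treated in this way are the Golay code and three codes which come from frames of one explicit lattice.

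The result falls short of an independent proof of the whole theorem. We prove (ii)$\implies$(i)$\implies$(iii) without a computer, taking from~\cite{HLM} only the two lists of codes. The implication (iii)$\implies$(ii) is the outcome of the first computation, and we quote it.

The parametrization of lifts in Section~\ref{sec:pre} is known~\cite{Ga,PLF,R}, and $\theta$ is essentially a factor set in the sense of Griess~\cite{Gr}, restricted to disjoint words. Lemma~\ref{aug} is due to~\cite{HLM}, where it is proved with neighbors of lattices. We use instead the familiar Hadamard change of frame, which appears for example in~\cite{SDS}. For earlier constructions of the Leech lattice over the Hurwitz order, see~\cite{W}.

The paper is arranged as follows. Section~\ref{sec:pre} introduces $\theta$. In Section~\ref{sec:cl}, we treat augmentation, the ten codes and the $19$ codes, and then deduce the theorem. The codes are defined in the Appendix.

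\section{Binary codes and their lifts}\label{sec:pre}

We identify binary vectors with their supports, and write $c^*=c+\one$. A binary $[24,k]$ code $C$ is \emph{admissible} if it is doubly even, contains $\one$, and $C^\perp$ has minimum weight at least $4$. Words of $C$ of weights $4$ and $8$ are \emph{tetrads} and \emph{octads}, and words of $C^\perp$ of weight $4$ are \emph{planes}. A \emph{trio} is a set of three disjoint octads. We denote by $C[c]$ the subcode of words disjoint from $c$.

The Euclidean weights of $0,1,2,3\in\Z_4$ are $0,1,4,1$. A self-dual $\Z_4$-code $\cC$ of length $24$ is \emph{Type~II} if all Euclidean weights are divisible by $8$, and \emph{extremal} if in addition the weight $8$ does not occur. A Type~II code gives the even unimodular lattice
\[
A_4(\cC)=\tfrac12\{v\in\Z^{24}\mid v\bmod4\in\cC\},
\]
which has no roots (vectors of norm $2$) exactly when $\cC$ is extremal. Conversely, let $f_1,\dots,f_{24}$ be a \emph{frame}, that is, an orthogonal set of vectors of norm $4$, in an even unimodular lattice $L$ of rank $24$. Then $\{(\lambda\cdot f_i\bmod4)_i\mid\lambda\in L\}$ is a Type~II code with lattice $L$. The dual of its residue code is $\{v\mid\frac12\sum_{i\in v}f_i\in L\}$.

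A \emph{lift} of $C$ is a Type~II code with residue code $C$. Its words with even entries form $2C^\perp$. We call $C$ \emph{realizable} if it has an extremal lift. From now on $C$ is admissible. Note that, for binary vectors $c$ and $\xi$,
\begin{equation}\label{wt}
\text{the Euclidean weight of }c+2\xi\text{ is }\wt(c)+4\,\xi\cdot c^*\pmod8.
\end{equation}

\begin{lem}\label{extend}
Let $u_1,\dots,u_j\in\Z_4^{24}$ be pairwise orthogonal, with Euclidean weights divisible by $8$. If their residues form a basis of a subcode $U\ni\one$ of $C$, then they lie in a lift of $C$. In particular, $C$ has a lift.
\end{lem}
\begin{proof}
Let $c\in C\setminus U$. We want $c+2\xi$ to be orthogonal to the $u_i$ and to have weight divisible by $8$. This prescribes the products of $\xi$ with a basis of $U$ and with $c^*\notin U$, so $\xi$ exists. Continue up to a basis of $C$, and adjoin $2C^\perp$.
\end{proof}

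\begin{df}
Fix a lift $\cC$. For disjoint $c,b\in C$, choose $\tilde c\in\cC$ with residue $c$, and let $\theta(c,b)\in\F_2$ be the parity of the number of entries $2$ of $\tilde c$ on $b$. This is well defined, since $\tilde c$ is unique modulo $2C^\perp$. An octad $c$ is \emph{covered} if $\theta(c,b)=1$ for some $b\in C[c]$, called a \emph{partner} of $c$.
\end{df}

\begin{lem}\label{theta}
The value $\theta(c,b)$ is linear in $b\in C[c]$, and
\[
\theta(c,b)=\theta(b,c),\qquad \theta(c,c^*)=\wt(c)/4.
\]
The number of words of Euclidean weight $8$ whose residue is a given octad $c$ is
\begin{equation}\label{count}
2^{8-k}\sum_{b\in C[c]}(-1)^{\theta(c,b)}.
\end{equation}
In particular, every octad is covered in an extremal lift.
\end{lem}
\begin{proof}
Linearity is clear. The two identities follow from $\tilde c\cdot\tilde b=0$ and (\ref{wt}). Write $\tilde c=c+2\xi$. We must count the vectors of $\xi+C^\perp$ contained in $c$. They exist exactly when $\xi\perp C[c]$. Their number is then the number of words of $C^\perp$ contained in $c$, which is $2^{8-k}|C[c]|$.
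\end{proof}

\begin{lem}\label{twist}
If $\beta$ is an alternating form on $C/\la\one\ra$, then some lift has pairing $\theta+\beta$. Hence the values $\theta(c_i,b_i)$ can be prescribed whenever the elements $c_i\wedge b_i$ of $\bigwedge^2(C/\la\one\ra)$ are linearly independent.
\end{lem}
\begin{proof}
Choose a linear map $\xi:C\to\F_2^{24}$ with $\xi(c)\cdot b=\beta(c,b)$, and replace each $\tilde c$ by $\tilde c+2\xi(c)$. By (\ref{wt}), the weights remain divisible by $8$.
\end{proof}

If all $c_i$ lie in a subcode $U\ni\one$, it is enough that the tensors $c_i\otimes b_i$ be independent in $U/\la\one\ra\otimes C/U$.

\section{Classification of the residue codes}\label{sec:cl}

We divide the coordinates into three \emph{blocks} $B_1,B_2,B_3$. Each is labeled by $0,\dots,7$, read in binary as the elements of $\F_2^3$. A word is written block by block, as in $(35|\e|24)$, where $\e$ is the empty set. Put
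\[
x=(4567|4567|4567),\quad y=(2367|2367|2367),\quad z=(1357|1357|1357).
\]
All but two of the codes in the Appendix contain $C_6=\la B_1,B_2,B_3,x,y,z\ra$. A plane of $C_6$ is either an affine plane in one block, or two pairs with equal differences in two blocks.

\subsection{Weight 4 augmentation}

A \emph{weight $4$ augmentation} of $C$ is a doubly even code $\la C,a\ra$ with $a\notin C$ and $\wt(a)=4$.

\begin{lem}\label{aug}
A weight $4$ augmentation of a realizable code is realizable.
\end{lem}
\begin{proof}
Let $\cC$ be an extremal lift of $C$. The lattice $A_4(\cC)$ contains the standard frame $\{2e_i\}$ and every word of $C^\perp$, regarded as an integer vector. Thus $f_i=2e_i-a_ia$ is another frame of it. A vector $\lambda$ with residue $c$ in the old frame has residue $c+(\lambda\cdot a)a$ in the new one. As $a\notin C$, some $\lambda\in C^\perp$ has $\lambda\cdot a$ odd, and for this vector $c=0$. So the new residue code is $\la C,a\ra$.
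\end{proof}

\subsection{Non-realizable codes}

\begin{prop}\label{N9}
The codes $N_{9,1},\dots,N_{9,8}$ are not realizable.
\end{prop}
\begin{proof}
Call an octad $c$ \emph{free} if it contains no plane. Then the restriction of $C$ to $c$ has dimension $7$, so $\dim C[c]=k-7=2$. Since $\theta(c,c^*)=0$, an extremal lift satisfies
\begin{equation}\label{free}
\theta(b,c)=1\quad\text{for all free $c$ and all }b\in C[c]\setminus\{0,c^*\}.
\end{equation}
Freeness is read off from the planes of $C_6$. For instance, the only ones in $(35|12|0234)$ are $(35|\e|24)$ and $(\e|12|03)$, and both have odd product with $w_{81}$.

Each row below lists a codeword $b$ and some free octads disjoint from it.
{\small
\[
\begin{array}{c|c|l|c}
&b&\text{free octads}&\text{sum}\\\hline
N_{9,2}&(04|37|\e)&(35|12|0234),\ (13|16|1235),\ (15|26|0145)&0\\
N_{9,3}&(\e|14|36)&(27|56|0125),\ (12|2367|47),\ (0145|05|27),\ (1236|56|27)&b^*\\
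N_{9,4}&(\e|45|67)&(3467|03|14),\ (4567|67|45),\ (35|0367|15)&0\\
N_{9,5}&(\e|13|13)&(0257|46|46),\ (06|47|2456),\ (2567|67|25)&0\\
N_{9,6}&B_1&B_2,\ (\e|1267|1245),\ (\e|0345|1245)&0\\
N_{9,7}&(27|0135|46)&(06|47|0137),\ (35|47|1235),\ (14|2467|13)&b^*\\
N_{9,8}&(\e|14|14)&(0257|36|36),\ (03|37|3567),\ (2357|67|57)&0
\end{array}
\]}%
Adding the equations (\ref{free}) of a row contradicts $\theta(b,0)=0$ or $\theta(b,b^*)=\wt(b)/4$.

For $N_{9,1}$, let $O=(0245|\e|0157)$. In each row of
\[
\begin{array}{c|l}
b&\text{free octads}\\\hline
B_2&B_1,\ (1367|\e|0157)\\
(67|0457|34)&(35|12|1567),\ (0234|12|06)\\
(16|0234|46)&(0457|56|27),\ (27|56|0125)
\end{array}
\]
the sum is $O$, so $\theta(O,b)=0$. The restriction of $C_6$ to $O$ has dimension $5$, whence $\dim C[O]\le4$. Therefore $O^*$ and the three words $b$ span $C[O]$, and $O$ is not covered.
\end{proof}

\begin{prop}\label{N10}
The codes $N_{10,1}$ and $N_{10,2}$ are not realizable.
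\end{prop}
\begin{proof}
Suppose that an extremal lift exists. We use the fact that, if two affine functions over $\F_2$ have no common zero, then one of them or their sum is identically $1$.

Let $C=N_{10,1}$. Its tetrads are the six unions of two of the pairs
\[
(4|\e|1),\quad(5|\e|0),\quad(0|\e|5),\quad(2|\e|7),
\]
which partition the octad $O$ above. They span a code $T$ of dimension $3$. The restriction of $C$ to $O$ is the dual of $T$ in $\F_2^O$, since this already holds for $C_6$. So $R=C[O]$ is a $[16,5,8]$ code, that is, the first order Reed--Muller code.

For each of the four pairs $p$, the words meeting $O$ in $p$ form a coset $R_p$ of $R$. They have weight $6$ or $10$ outside $O$. An octad $c\in R_p$ is free: otherwise $p$ and two points outside $O$ would form a plane, whereas $R$ separates these points. Hence $C[c]$ is spanned by $c^*$ and two tetrads $t,t'$ disjoint from $p$. It follows that no octad is a common zero of the affine functions $\theta(t,\cdot)$ and $\theta(t',\cdot)$ on $R_p$.

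If there were any common zeros, they would include a coset of a $3$-dimensional subcode of $R$. Such a subcode has at least $14$ points in its support, so the coset has average weight at most $9$ outside $O$ and contains an octad. Thus there are none, and some tetrad $t_p$ disjoint from $p$ has $\theta(t_p,\cdot)=1$ on $R_p$. In particular, $\theta(t_p,R)=0$.

Suppose $t_p=t_q$ with $p\neq q$. Then $R_q=R_p+p+q$ gives $\theta(t_p,p+q)=0$. Since $t_p^*=p+q+O^*$, we get $\theta(t_p,t_p^*)=0$, which is false. So the four $t_p$ are distinct and span $T$. As $O\in T$, we obtain $\theta(O,R)=0$, and $O$ is not covered.

Now let $C=N_{10,2}$. It contains six disjoint tetrads $T_i$, spanning a code $T$, and $C/T$ has basis $B_1,y,z,w_7$. The classes which are constant on $T_i$ form the following subspace $K_i$.
\[
\begin{array}{c|c|c||c|c|c}
i&T_i&K_i&i&T_i&K_i\\\hline
1&(\e|0123|\e)&\la B_1,y+z+w_7\ra&2&(\e|4567|\e)&\la B_1,w_7\ra\\
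3&(67|\e|23)&\la y,w_7\ra&4&(45|\e|01)&\la y,z+w_7\ra\\
5&(02|\e|57)&\la z+B_1,z+w_7\ra&6&(13|\e|46)&\la z+B_1,y+w_7\ra
\end{array}
\]
The odd and the even $K_i$ are opposite reguli in $PG(3,2)$. Define a graph on $\{1,\dots,6\}$ by joining $i$ and $j$ when $\theta(T_i,T_j)=1$. All degrees are odd, since $\theta(T_i,T_i^*)=1$. Call $i,j$ \emph{twins} if the transposition $(i\,j)$ is an automorphism. This relation is transitive. If $i\equiv j\pmod2$, then $C[T_i+T_j]$ is spanned by the other four tetrads. Since $T_i+T_j$ is covered, $i$ and $j$ are not twins. Hence there are at most three pairs of twins.

Let $i\not\equiv j\pmod2$ and $K_i\cap K_j=\la h\ra$. The words of class $h$ disjoint from $T_i+T_j$ form an affine space of $16$ octads $c$. The class of a word disjoint from $c$ lies in $\bigcap_{l\ne i,j}\la K_l,h\ra=\la h\ra$, so $C[c]=\la T_i,T_j,c^*\ra$. Therefore some $t\in\{T_i,T_j,T_i+T_j\}$ has $\theta(t,c)=1$ for all $16$ octads, and so $\theta(t,T_l)=0$ for $l\ne i,j$. Thus either $i,j$ are twins, or $ij$ is an edge with an end of degree $1$. There are nine such pairs $\{i,j\}$, so at least six edges have an end of degree $1$. This is impossible on six vertices.
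\end{proof}

\subsection{Realizable codes of dimension at most 9}

In this subsection and the next, $C$ has minimum weight $8$. By the MacWilliams identities, it has $3\cdot2^{k-4}-9$ octads and $6(2^{12-k}-1)$ planes. By Lemma~\ref{theta}, the sign $\varepsilon(\tau)=(-1)^{\theta(c,b)}$ is the same for any two members $c,b$ of a trio $\tau$.

We use the theorem that the roots of an even unimodular lattice of rank $24$, if there are any, span $\mathbb R^{24}$ (\cite{N}, \cite[Chapter~18]{CS}). In particular, there are then at least $48$ of them.

\begin{lem}\label{average}
Let $U\ni\one$ be a subcode of $C$ with $n$ octads, all of which are covered in some lift. If
\[
\kappa:=n+2\sum_{\tau\subset U}\varepsilon(\tau)>2^{k-5}-3,
\]
then $C$ is realizable.
\end{lem}
\begin{proof}
The expression (\ref{count}) equals $2^{9-k}(1+\sum_{\tau\ni c}\varepsilon(\tau))$. Summing over all octads, we find that the lattice of a lift has
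\[
96+3\cdot2^{9-k}\Bigl(\sum_\tau\varepsilon(\tau)-3\Bigr)
\]
roots. Also $\sum_{\tau\ni c}\varepsilon(\tau)=-1$ for a covered octad $c$. A trio has $0$, $1$ or $3$ members in $U$, so the signs of the trios meeting $U$ add up to $-\kappa$.

Now add to $\theta$ a uniformly random alternating form on $C/U$. These signs do not change. Every other sign has mean $0$, because two members of its trio are independent modulo $U$. The mean number of roots is therefore $96-3\cdot2^{9-k}(\kappa+3)<48$, and some lift has none.
\end{proof}

\begin{prop}\label{small}
The $14$ codes $C_6,\dots,C_{9,6}$ of dimension at most $9$ are realizable.
\end{prop}
\begin{proof}
For $k=6,7,8,9$ we need $\kappa>-1,1,5,13$, respectively.

\medskip\noindent
\emph{Dimensions $6$ and $7$.} For $C_6$, take $U=\la\one\ra$. In dimension $7$, let $U$ be spanned by $\one$ and the octads below, written in the notation of the Appendix.
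\[
\begin{array}{c|l|l}
&\text{octads of }U&\text{partners}\\\hline
C_{7,1}&[12],\ [23],\ [13]&[45],\ [45],\ [46]\\
C_{7,2}&r_2,\ r_3&r_1+r_3,\ r_2+r_4\\
C_{7,3}&(\e|4567|1357),\ (4567|\e|1346)&B_1,\ B_2
\end{array}
\]
Lemma~\ref{twist} allows us to prescribe these partners. There is no trio in $U$, so $\kappa\ge2$.

\medskip\noindent
\emph{The code $C_{8,4}$.} Let $U=\la B_1,B_2,B_3,x,y,v_{841}\ra$. Its only trio consists of the blocks, which we cover by prescribing $\theta(B_1,B_2)=1$. Its other octads, with partners, are
\[
\begin{array}{cc|cc}
\text{octad}&\text{partner}&\text{octad}&\text{partner}\\\hline
(2457|03|25)&(16|15|0146)&(0136|03|25)&(25|26|1367)\\
(37|1367|34)&(0456|04|56)&(37|0245|34)&(0124|37|12)\\
(26|12|2467)&(34|3456|03)&(26|12|0135)&(07|0567|47)
\end{array}
\]
The two octads in a row differ by a block, the three rows are independent modulo the blocks, and the two partners in a row are independent modulo $U$. So Lemma~\ref{twist} applies, and $\kappa=9-2=7$.

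\medskip\noindent
\emph{The codes $C_{8,1},C_{8,2},C_{8,3},C_{9,5},C_{9,6}$.} Here every word is an affine function on $B_3$, so $\dim C[B_3]=k-4$. We choose subcodes $S\subset S'\subset C[B_3]$ of dimensions $k-6$ and $k-5$ with $B_3^*\notin S'$, and put $U=\la S',\one\ra$. The octads of $U$ are the nonzero words of $S'$, and there is no trio, so $\kappa=2^{k-5}-1$ once they are covered. We cover $S'\setminus S$ by prescribing that $\theta(B_3,\cdot)$ has kernel $S$ on $S'$.

It remains to cover $S$. The space $C/\la U,B_3\ra$ is that of linear functions on $B_3$, so we need only check that the tensors $c\otimes(\text{linear part of $b$ on $B_3$})$ are independent. This is immediate in each case below. Put $d_1=(1357|1346|\e)$.

For $k=8$, take $S=\la B_2,d_1\ra$ and give $B_2$ the partner $(4567|\e|1346)$. In $C_{8,1}$, give $d_1$ and $d_1+B_2$ the partners $(46|57|1256)$ and $(02|13|2367)$. Give both of them the partner $(0246|\e|4567)$ in $C_{8,2}$, and $(0246|\e|1247)$ in $C_{8,3}$.

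For $k=9$, take $S=\la B_2,d_1,d_2\ra$ and $d_3=d_1+d_2$. In $C_{9,5}$, let $d_2=(4567|1357|\e)$ and use
\[
\begin{array}{c|c|c|c|c}
\text{octads}&B_2,\ d_1&d_1+B_2,\ d_2+B_2&d_2&d_3,\ d_3+B_2\\\hline
\text{partner}&(0246|\e|4567)&(02|13|2367)&(0123|\e|1346)&(0257|\e|1357)
\end{array}
\]
In $C_{9,6}$, let $d_2=(4567|1256|\e)$, $b_1=(0246|\e|1247)$, $b_2=(0123|\e|1346)$ and $b_3=b_1+b_2+B_1$. Prescribe
\[
\theta(d_i,b_i)=1\ \ (i=1,2,3),\quad \theta(B_2,b_1)=\theta(B_2,b_2)=0,\quad \theta(B_2,(2367|\e|1357))=1.
\]
Since $\theta(B_2,B_1)=\theta(B_2,B_3)=0$, we also have $\theta(B_2,b_3)=0$. Thus $b_i$ is a partner of $d_i+B_2$ as well.

\medskip\noindent
\emph{The codes $C_{9,1},\dots,C_{9,4}$.} Let $U=\la C_6,(67|26|1567)\ra$. Each of these codes is equivalent to $\la U,\ell,m\ra$ with $\ell,m$ as follows. The last two columns are used below.
\[
\begin{array}{c|c|c|c|c}
&\ell&m&s_\ell&s_m\\\hline
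C_{9,1}&(\e|2367|1346)&(\e|2345|1256)&0011101&1110010\\
C_{9,2}&(\e|1247|2345)&(37|3567|03)&1110010&1001111\\
C_{9,3}&(\e|4567|1357)&(37|3567|03)&1110101&1001111\\
C_{9,4}&(\e|2367|1346)&(\e|1247|1256)&0011101&1110010
\end{array}
\]
For $C_{9,3}$ no permutation is needed. For $C_{9,4}$, apply the linear map $1,2,4\mapsto1,5,2$ to every block. For $C_{9,1}$, apply $1,2,4\mapsto3,1,6$ and then translate $B_1$ by $2$. For $C_{9,2}$, write $p_i$ for the point $p$ of $B_i$, and take the coordinates in the order
\[
(0_2\,2_2\,5_1\,7_1\,2_1\,0_1\,4_2\,6_2\mid 1_2\,3_1\,7_2\,6_1\,3_2\,1_1\,5_2\,4_1\mid 3_3\,2_3\,6_3\,4_3\,1_3\,0_3\,7_3\,5_3).
\]

The code $U$ has $15$ octads, and its only trio consists of the blocks. Let $u_1,u_2,u_3\in\Z_4^{24}$ be the blocks with entries $1$, and put
{\small
\[
\begin{array}{r@{\;=\;}l@{\qquad}l}
u_4&01030310|10003000|00010030\\
u_5&00001300|00301301|01003000\\
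u_6&00000013|00100030|01000111\\
u_7&00130000|00010003|01130300\\
u_8&01120323|21220100|02100001&(=u_2+u_4+u_6+u_7)\\
u_9&11202020|00011330|10200122&(=u_1+u_3+u_5+u_6+u_7)\\
u_{10}&12101021|10003000|00010030&(=u_1+u_4)\\
u_{11}&00001300|11012012|01003000&(=u_2+u_5)\\
u_{12}&00000013|00100030|12111222&(=u_3+u_6)\\
u_{13}&00130000|00010003|12201011&(=u_3+u_7)\\
u_{14}&12231030|21220100|02100001&(=u_1+u_8)\\
u_{15}&11202020|11122001|10200122&(=u_2+u_9).
\end{array}
\]}%
The residues are the $15$ octads, and $u_1,\dots,u_7$ satisfy the hypothesis of Lemma~\ref{extend}. So do the $u_n+2\xi_n$, for any $\xi_1,\dots,\xi_7\in U^\perp$. Choose these so that $\xi_n\cdot\ell$ and $\xi_n\cdot m$ are the $n$-th digits of $s_\ell$ and $s_m$, and define $\xi_8,\dots,\xi_{15}$ by the displayed sums.

For the word $b$ in row $n$ of Table~\ref{partners}, the number of entries $2$ of $u_n$ on $b$, plus $\xi_n\cdot b$, is odd. For example, in $C_{9,3}$ the word $u_9$ has three entries $2$ on $(4567|\e|1346)$, and $\xi_9\cdot\ell=0$. So all $15$ octads are covered. As $\theta(B_1,B_2)=0$, we have $\kappa=17$.
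\end{proof}

\begin{table}[ht]
\caption{Partners. The subscripts $\ell,m,+$ indicate the classes $\ell,m,\ell+m$ modulo $U$.}\label{partners}
{\small
\[
\begin{array}{c|l|l|l|l}
n&C_{9,1}&C_{9,2}&C_{9,3}&C_{9,4}\\\hline
1&(\e|2345|1256)_m&(\e|1247|2345)_\ell&(\e|4567|1357)_\ell&(\e|1247|1256)_m\\
2&(2345|\e|1346)_m&(1247|\e|1357)_\ell&(4567|\e|1346)_\ell&(1247|\e|4567)_m\\
3&(1256|1346|\e)_m&(2345|1357|\e)_\ell&(1357|1346|\e)_\ell&(1256|4567|\e)_m\\
4&(\e|2367|0257)_\ell&(04|1237|47)_m&(04|1237|47)_m&(\e|2367|0257)_\ell\\
5&(2367|\e|0356)_\ell&(0136|16|03)_+&(0123|\e|0257)_\ell&(2367|\e|0356)_\ell\\
6&(2345|0145|\e)_+&(2345|1357|\e)_\ell&(15|1457|03)_+&(2345|0347|\e)_+\\
7&(0167|0145|\e)_+&(04|0456|47)_m&(04|0456|47)_m&(0167|1256|\e)_+\\
8&(\e|2367|1346)_\ell&(04|34|0146)_+&(04|07|1345)_+&(\e|2367|1346)_\ell\\
9&(2367|\e|1247)_\ell&(37|07|1367)_+&(4567|\e|1346)_\ell&(2367|\e|1247)_\ell\\
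10&(\e|2367|0257)_\ell&(15|16|0157)_m&(15|16|0157)_m&(\e|2367|0257)_\ell\\
11&(2367|\e|0356)_\ell&(26|25|0267)_m&(26|25|0267)_m&(2367|\e|0356)_\ell\\
12&(2345|0145|\e)_+&(1234|07|56)_m&(1234|07|56)_m&(2345|0347|\e)_+\\
13&(0167|0145|\e)_+&(0167|0246|\e)_\ell&(1467|16|12)_+&(0167|1256|\e)_+\\
14&(\e|2367|1346)_\ell&(15|2467|56)_+&(15|0236|03)_+&(\e|2367|1346)_\ell\\
15&(2367|\e|1247)_\ell&(3456|34|12)_m&(3456|34|12)_m&(2367|\e|1247)_\ell
\end{array}
\]}
\end{table}

\subsection{Realizable codes of dimension at least 10}

Let $H\subset\F_4^6$ be the hexacode, the Hermitian self-dual $[6,3,4]$ code. Its nonzero cosets are $18$ of weight $1$ and $45$ of weight $2$. Its monomial automorphism group is transitive on the latter, and on the partitions of the coordinates into three pairs (see \cite[Chapters~3 and~11]{CS}). The dot product on $\F_4^6$ is taken without conjugation.

We first construct a lattice. Index the coordinates by $\infty,0,\dots,4$, and let $(\sigma v)_i=v_{i-1}$ and $(\sigma v)_\infty=v_\infty$. Let $J$ be the symmetric conference matrix with zero diagonal, $J_{\infty i}=1$ and $J_{ij}=\bigl(\frac{i-j}5\bigr)$. Put $\psi=(\sqrt5-1)/2$ and $\varphi=\psi+1$. The solutions of $Jg=\sqrt5g$ form a $\sigma$-invariant direct summand of $\Z[\psi]^6$ of rank $3$, orthogonal to its Galois conjugate. It contains
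\[
g_1=(\psi;-\psi,0,1,1,0),\quad g_2=(\varphi;\varphi,1,0,0,1),\quad g_3=(0;0,1,\psi,-\psi,-1).
\]
Let $\cO=\Z[\w]$, where $\w^2+\w+1=0$. The map $\psi\mapsto2+\w$ is an isomorphism $\Z[\psi]/4\to\cO/4$ respecting conjugation. So we obtain a free Hermitian self-dual code $\cG$ over $\cO/4$. The shifts of the $g_i$ give words of weight $4$ modulo $2$ on all $15$ supports. Hence $\cG\bmod2$ is not the sum of three repetition codes, and it is a hexacode $H$.

Let $\cH\supset\cO$ be the Hurwitz order, with $\w=(-1+i+j+k)/2$ and norm $N$. Put $\pi=i-j$ and $P=\pi\cH$. An element of $\cH/P^3$ is uniquely $A+E\pi$ with $A\in\cO/4$ and $E\in\cO/2=\F_4$. Its norm is $N(A)+2N(E)$ modulo $4$. Define
\[
L=\{X\in\cH^6\mid X\equiv A+E\pi,\ \ A+2\sigma^{-1}E\in\cG,\ \ E+\sigma A\in\bar H\},
\]
where the last condition is read modulo $2$, and give $X$ the norm $\frac12N(X)=\frac12\sum_lN(X_l)$.

\begin{lem}\label{leech}
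The lattice $L$ is even and unimodular, and has no roots.
\end{lem}
\begin{proof}
Put $h=A\bmod2\in H$. The first condition gives $N(A)\equiv2\Tr(E\cdot\sigma\bar h)\pmod4$. The second gives $\wt(E)\equiv\Tr(E\cdot\sigma\bar h)\pmod2$, since $E+\sigma h$ has even weight. So $4$ divides $N(X)$, and $L$ is even. It contains $(P^3)^6$, of determinant $64^6$, with index $64^3$, and is therefore unimodular.

Suppose $N(X)=4$. If $h=0$, then $E\in\bar H$, and if also $E=0$, then $A\in2H$. In these cases $N(X)\ge8$. So $h$ has weight $4$, and $X$ has four entries of norm $1$ and two entries $0$. Using $\sigma$ and multiplication by $\w$, we may assume that $h=g_i\bmod2$. Then $A=g_i+2Y$ with $Y\in\sigma^{-1}E+H$, and both $E$ and $Y$ vanish where $h$ does. This forces $E=E_0+t\bar h$ for some $t\in\F_4$, with $E_0$ as in the table below.

Let $r,s$ be the positions where $g_i$ is $\pm1$. Let $h'\in H$ equal $1$ at $r,s$ and $0$ on the rest of the support of $h$. Then $Y_r+Y_s=Y\cdot\bar h'=E\cdot\sigma\bar h'$, and so
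\[
\tfrac12\bigl(N(X_r)-N(X_s)\bigr)\equiv\Tr(E\cdot\sigma\bar h')+N(E_r)+N(E_s)\pmod2.
\]
The data are
\[
\begin{array}{c|c|c|c|c|c}
i&h&E_0&\sigma\bar h'&E\cdot\sigma\bar h'&E_r,\ E_s\\\hline
1&(\w;\w,0,1,1,0)&(\w;1,0,0,\W,0)&(0;\w,0,\w,1,1)&1+\w t&t,\ t+\W\\
2&(\W;\W,1,0,0,1)&(\W;\w,0,0,0,1)&(0;1,0,1,\W,\W)&1+t&t,\ t+1\\
3&(0;0,1,\w,\w,1)&(0;0,0,0,1,1)&(\w;1,\w,1,0,0)&t&t,\ t+1
\end{array}
\]
Since $N(t)+N(t+a)=1+\Tr(t\bar a)$ for $a\ne0$, the right-hand side is always $1$. This contradicts $N(X_r)=N(X_s)=1$.
\end{proof}

\begin{prop}\label{large}
Every admissible code with minimum weight $8$ and dimension at least $10$ is realizable.
\end{prop}
\begin{proof}
By~\cite{PS}, the number of tetrads in a doubly even self-dual code of length $24$ is a multiple of $6$. It is $0$ only for the Golay code and $6$ only for the code $D$ labeled $d_4^6$. The Golay code is realizable, because its Hensel lift is extremal~\cite{BSC}. So let $k=10$ or $11$.

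To describe $D$, take six disjoint $4$-sets $T_l$, each labeled by $\F_4$, and let $T$ be their span. For a binary vector $v$, let $p(v)\in\F_2^6$ list its parities on the $T_l$, and let $h(v)\in\F_4^6$ list the sums of its labels. Then $D=\{v\mid p(v)=0,\ h(v)\in H\}$. If $C\subset D$, we regard $C\cap T$ as a code of length $6$ and denote its dual by $K$. It is even, has full support, and has dimension at most $12-k$.

If $k=11$, the two doubly even self-dual codes containing $C$ share its six planes. So they are the Golay code and $D$, and $K=\la\one\ra$.

If $k=10$, the nine nonzero doubly even cosets in $C^\perp/C$ form a $3\times3$ grid, whose lines give the doubly even self-dual codes containing $C$. Enter in each cell its number of planes; the total is $18$. A line with sum $6$ has entries $(6,0,0)$, $(4,2,0)$ or $(2,2,2)$, according as $K$ is equivalent to
\[
\la111111\ra,\quad\la110000,001111\ra\quad\text{or}\quad\la001111,110011\ra.
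\]
We may choose $D$ of the first or third kind. Indeed, if no entry is $0$, all lines are $(2,2,2)$. Otherwise the case $k=11$ shows that some line, say a row, is zero, and that all columns have sum $6$. If all of them are $(4,2,0)$, then one of the other rows is $(2,2,2)$.

\medskip\noindent
\emph{Case 1: $C+T=D$.} Here
\[
C^\perp=\{v\mid p(v)\in K,\ h(v)\in\eta(p(v))\}
\]
for a linear map $\eta:K\to\F_4^6/H$. Translating the labels by $t\in\F_4^6$ adds the coordinatewise product $pt$ to $\eta(p)$. For $k=11$ we can thus make $\eta=0$, so $C$ is unique up to equivalence.

For $k=10$ we have $K=\la p_1,p_2\ra$ with $p_1,p_2$ of weight $4$. Choose $h_1,h_2\in H$ with supports $p_1,p_2$ which agree on $p_1\cap p_2$. The maps $\eta$ form a space of dimension $6$ over $\F_4$, and those coming from translations form a subspace of dimension $5$. This subspace is the kernel of
\[
\delta=\eta(p_1)\cdot\bar h_2+\eta(p_2)\cdot\bar h_1.
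\]
Multiplying all labels by $\w$ rescales $\delta$. So there are at most two classes, given by $\delta=0$ and $\delta\ne0$.

We find all three codes in $L$. For $\mu\in\F_4^\times$, the elements of norm $2$ in $\mu\pi+P^2$ form four mutually orthogonal pairs $\pm e$. They represent the four classes $\mu\pi+2a$ modulo $P^3$, where $a\in\F_4$, and we give $2e$ the label $a$. Thus each $\mu\in(\F_4^\times)^6$ defines a labeled frame of $L$. Half the sum of a subset $v$ of this frame has $A=2h(v)$ and $E=p(v)\mu$. Hence the dual of its residue code has the above form, with
\[
K=\{p\mid p\mu\in\bar H\},\qquad\eta(p)=\sigma^{-1}(p\mu)+H.
\]
A word $\mu\in\bar H$ of weight $6$ gives $K=\la\one\ra$, the code with $k=11$. If instead $p_i\mu=\bar h_i$ for $i=1,2$, then $K=\la p_1,p_2\ra$ and $\bar\delta=(\sigma+\sigma^{-1})h_1\cdot h_2$. For $h_1=(0;0,1,\w,\w,1)$ this is $\w h_1\cdot h_2$. It is zero for $h_2=(\W;\W,1,0,0,1)$ and nonzero for $h_2=(1;\w,0,0,\w,1)$. Lemma~\ref{leech} now settles Case~1.

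\medskip\noindent
\emph{Case 2: $k=10$ and $K=\la\one\ra$.} Now $U=C\cap T$ is spanned by the $15$ octads $T_i+T_j$, which form $15$ trios, and $C/U\cong h(C)$ has index $2$ in $H$. This subgroup is the annihilator of a coset of $H$ under the trace form. The coset has weight $2$, since $C^\perp$ has no word of weight $2$. Numbering the coordinates $1,\dots,6$, we may therefore assume that
\[
H=\{(a,a+\lambda,b,b+\lambda,c,c+\lambda)\mid a+b+c=\w\lambda\}
\]
and that $h(C)$ is given by $\lambda\in\F_2$.

For $i,j$ in different pairs among $12,34,56$, let $h_{ij}$ be the word with $\lambda=1$ vanishing at $i$ and $j$. For fixed $i$, the only relation among the four $h_{ij}$ is that their sum is zero. Draw all arcs from $\{1,2\}$ to $\{3,4\}$, from $\{3,4\}$ to $\{5,6\}$ and from $\{5,6\}$ to $\{1,2\}$, and then reverse the triangle $135$. Every out-degree is $2$. So there are $\xi_i\in U^\perp$, viewed as functionals on $h(C)$, with $\xi_i(h_{ij})=1$ exactly when $i\to j$.

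By Lemma~\ref{extend}, some lift contains $T_1+T_j+2(\xi_1+\xi_j)$ for $j=2,\dots,6$. As $T_1\in C^\perp$, it contains all $T_i+T_j+2(\xi_i+\xi_j)$. Every trio in $U$ then has sign $+1$. Moreover, $T_i+T_j$ is covered if $\xi_i+\xi_j$ is nonzero on a word of $h(C)$ vanishing at $i,j$. For $i,j$ in different pairs, $h_{ij}$ is such a word. For $\{i,j\}=\{1,2\}$, take $h_{13}+h_{14}=h_{23}+h_{24}$, on which $\xi_1=1$ and $\xi_2=0$. The other two pairs follow by cyclic symmetry. Hence $\kappa=45>29$, and Lemma~\ref{average} applies.
\end{proof}

\subsection{The classification}

We now come to the theorem of Harada, Lam and Munemasa.

\begin{thm}\label{main}
For an admissible code $C$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] Some extremal Type~II $\Z_4$-code has residue code $C$.
\item[(ii)] Up to equivalence, $C$ arises from one of the $19$ codes in Appendix~\ref{app:C} by a sequence of weight $4$ augmentations.
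\item[(iii)] No sequence of weight $4$ augmentations leads from $C$ to a code equivalent to one of the ten codes in Appendix~\ref{app:N}.
\end{enumerate}
The sequences may be empty.
\end{thm}
\begin{proof}
Lemma~\ref{aug} and Propositions~\ref{small} and~\ref{large} give (ii)$\implies$(i). Lemma~\ref{aug} and Propositions~\ref{N9} and~\ref{N10} give (i)$\implies$(iii).

The implication (iii)$\implies$(ii) does not involve $\Z_4$-codes. It was verified in \cite[Section~3.2]{HLM} by listing the admissible codes and the augmentations between them. We have no proof of it by hand, and we quote it from there.
\end{proof}

\appendix
\section{Appendix}

We rewrite the codes of~\cite{HLM} in our notation. Each group of eight consecutive coordinates there carries our labels $0,4,2,1,7,3,5,6$, in this order. Generators are given modulo $C_6$, and $C+v$ stands for $\la C,v\ra$. All the codes are admissible, and the first subscript is the dimension. The codes of the first list have minimum weight $8$. To find the tetrads of a code containing $C_6$, note that each of them vanishes on a block.

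\subsection{The 19 realizable codes}\label{app:C}

The code $C_6$ is defined in Section~\ref{sec:cl}. The next two codes use their own coordinates. The code $C_{7,1}$ is spanned by $(\one,\one,0,0)$, $(\one,0,\one,0)$ and the words $(u,u,u,u)$ with $u\in\F_2^6$ even. We write $[ij]$ for the word with $u=\{i,j\}$. The code $C_{7,2}$ is spanned by $(\one,0)$ and the words $r_0,\dots,r_5$ of the form $(u,u)$, where $u$ runs through
\begin{gather*}
100000011111,\quad010000101001,\quad001000110100,\\
000100101010,\quad000010100101,\quad000001110010.
\end{gather*}
With $v_{841}=(37|1367|34)$, the others are
{\small
\[
\begin{array}{ll}
C_{7,3}=C_6+(\e|4567|1357),&C_{9,4}=C_{8,3}+(45|56|1245),\\
C_{8,1}=C_{7,3}+(46|57|1256),&C_{9,5}=C_{8,1}+(\e|1346|4567),\\
C_{8,2}=C_{7,3}+(\e|1346|4567),&C_{9,6}=C_{8,3}+(\e|1247|4567),\\
C_{8,3}=C_{7,3}+(\e|1346|1247),&C_{10,1}=C_{9,4}+(\e|1247|4567),\\
C_{8,4}=C_6+v_{841}+(3567|37|12),&C_{10,2}=C_{9,4}+(05|26|1356),\\
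C_{9,1}=C_{8,3}+(46|3567|27),&C_{10,3}=C_{9,4}+(06|27|2346),\\
C_{9,2}=C_{8,4}+(03|25|1467),&C_{11}=C_{10,1}+(05|67|3456),\\
C_{9,3}=C_{7,3}+(67|26|1567)+(37|3567|03),&C_{12}=C_{11}+(06|36|1367).
\end{array}
\]}%
In $C_{8,4}$ and $C_{9,3}$, the two vectors are adjoined one after the other.

\subsection{The ten non-realizable codes}\label{app:N}

Put $w_7=(35|12|1567)$, $w_{81}=(56|1357|03)$ and $w_{82}=(56|1234|07)$, and let
\[
M_1=\la C_6,w_7,w_{81}\ra,\quad M_2=\la C_6,w_7,w_{82}\ra,\quad M_3=M_1+(67|4567|23).
\]
The ten codes are
\[
\begin{array}{ll}
N_{9,1}=M_1+(67|1236|34),&N_{9,6}=M_2+(\e|1267|1245),\\
N_{9,2}=M_1+(67|16|1456),&N_{9,7}=M_2+(\e|1247|2367),\\
N_{9,3}=M_1+(\e|14|36),&N_{9,8}=M_2+(\e|14|14),\\
N_{9,4}=M_2+(\e|45|67),&N_{10,1}=M_3+(\e|1345|2346),\\
N_{9,5}=M_2+(\e|13|13),&N_{10,2}=M_3+(\e|4567|\e).
\end{array}
\]

\end{document}
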